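\documentclass[aps,prx,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Maximal, strain-tolerant Stark tuning of donor electron spins in faceted germanium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Donor spins in germanium respond strongly to electric fields because a field moves the electron between valleys with very different $g$-tensors. Measurements on bulk crystals imply a tuning range of at least 4.2 MHz at X-band, but a strain of only $10^{-7}$ shifts the resonance as much. Here, we derive the largest range that valley repopulation can provide, $\Delta g=(2\sqrt2/3)(g_\perp-g_\parallel)=1.04$, and show how to reach it. The donor is placed in a germanium bar with $\{111\}$ facets, and a field of 5--10 V/$\mu$m holds its electron against one facet or another. Each facet selects a different valley. At 0.44 T the resonance moves by 6.37 GHz, 1500 times the bulk figure. Within multivalley effective mass theory, we prove that the unwanted valley populations are exponentially small at both ends of the range. In one design they shift either frequency by less than 13 Hz, for any group V donor and for shear strains up to $4.6\times10^{-4}$. The optimal magnetic field direction also gives both valleys the same spin quantization axis. These results are analytic predictions. They do not include broadening from changes in the $g$-tensor of a single valley.
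\end{abstract}

\maketitle

\section{Introduction}

A processor built from donor spins must be able to act on one qubit while leaving its neighbors alone. In Kane's architecture, a gate does this by shifting one spin into resonance with a microwave field that reaches them all \cite{kane}. The shift has to exceed the spread of frequencies across the array. Sigillito \textit{et al.} measured very large spin-orbit Stark parameters for donors in germanium and inferred that $^{31}$P can be tuned by 4.2 MHz at 480 V/cm \cite{stark}. This is four times the 1.1 MHz linewidth of isotopically enriched crystals \cite{coherence}. However, the narrowest lines occur with the magnetic field along $\langle100\rangle$, whereas that shift requires $\langle111\rangle$, where the resonance is very sensitive to strain \cite{wilson}. Here, we remove this conflict by tuning between two states that each occupy a single valley. The range becomes 6.37 GHz, which we show is the most that valley repopulation allows, and strain is left with almost no valley population to act on.

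Stark tunability continues to be regarded as a main advantage of germanium donors \cite{mei}. Its theory in the bulk is due to Rahman \textit{et al.} \cite{rahman} and to Pica and Lovett \cite{pica}. The latter find that the ground state begins to mix strongly with the $2p$ states near 0.2 V/$\mu$m, and scaling 4.2 MHz quadratically to that field gives 73 MHz. Several ingredients of our scheme are also known. An interface favors the valleys that are heaviest along its normal \cite{stern}. A donor electron in silicon can be drawn reversibly to an interface \cite{calderon}, which changes its valley composition \cite{baena} and its $g$-factor \cite{rahman}. Closest in spirit is the proposal of Vrijen \textit{et al.} to tune $g$ from 1.998 to 0.823 by moving a donor electron between silicon-like and germanium-like alloy layers \cite{vrijen}. That range is somewhat larger than ours, but it relies on silicon-like valleys and is not available in a pure germanium host. To our knowledge, the exact tuning limit for germanium, the two-facet scheme that attains it, and the worst-case bound on its strain sensitivity are new.

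The four valleys of germanium have unit axes $\hat n_1,\dots,\hat n_4$ along $[111]$, $[11\bar1]$, $[1\bar11]$ and $[\bar111]$, so that $|\hat n_i\cdot\hat n_j|=1/3$ for $i\ne j$. Their $g$-tensors are
\begin{equation}
\mathsf g_i=g_\perp I-(g_\perp-g_\parallel)\,\hat n_i\hat n_i^{T}.
\end{equation}
When the Zeeman energy is small compared with the orbital level spacing, an electron with valley populations $\alpha_i$ resonates at
\begin{equation}
f=\frac{\mu_BB_0}{h}\Big|\sum_i\alpha_i\,\mathsf g_i\hat b\Big|,
\label{eq:f}
\end{equation}
where $\vec B_0=B_0\hat b$ \cite{roth,wilson}. To compare directly with Ref.~\cite{stark}, we use $g_\perp=1.93$, $g_\parallel=0.83$ and $B_0=0.439$ T. Then $\mu_BB_0/h=6.142$ GHz, and a bulk $^{31}$P donor resonates at 9.6 GHz.

In the bulk, strain and electric fields both act on $\alpha_i$ by shifting the valley energies. If the shifts $\delta_i$ are measured from their mean, first-order mixing of the $1s$ singlet with the triplet gives $\alpha_i=1/4-\delta_i/2E_{vo}$, where $E_{vo}=2.8$ meV for phosphorus. A strain $\varepsilon$ gives $\delta_1=\frac23\Xi_u(\varepsilon_{xy}+\varepsilon_{yz}+\varepsilon_{zx})$ in the cubic axes, and we take the deformation potential to be $\Xi_u=16$ eV. For $\hat b=\hat n_1$, Eq.~(\ref{eq:f}) yields
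\begin{equation}
df=\frac{8}{27}(g_\perp-g_\parallel)\frac{\mu_BB_0}{h}\frac{\Xi_u}{E_{vo}}
(\varepsilon_{xy}+\varepsilon_{yz}+\varepsilon_{zx}).
\label{eq:bulk}
\end{equation}
Three shear components of $1.2\times10^{-7}$ therefore reproduce the entire 4.2 MHz shift. A donor with smaller $E_{vo}$ would amplify the response to strain along with the response to the gate. We instead use the gate to split the valleys by tens of meV, so that the populations saturate.

\section{Theoretical Methods}

We consider a germanium bar along $[1\bar10]$ whose four long faces are normal to $\hat n_1$ or $\hat n_2$. Its cross section is a rhombus with side $L=60$ nm and acute angle $70.5^\circ$, and its length is at least $L$. Gated germanium wires with four $\{111\}$ facets have been fabricated \cite{lee}. We choose two faces that meet at an acute edge and call them facets 1 and 2, after their normals. The bar contains one donor.

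The electron has four valley envelopes $\psi_i$, which vanish at the walls. With $P_i$ the projector on valley $i$, the Hamiltonian is
\begin{align}
H&=H_0+\frac{\mu_B}{2}\sum_iP_i\,\vec\sigma\cdot\mathsf g_i\vec B_0,\label{eq:H}\\
H_0&=\sum_iP_i\,[T_i+V_i(\vec r)]+U,\\
T_i&=\vec\Pi\cdot\mathsf K_i\vec\Pi,\quad
\mathsf K_i=K_tI-(K_t-K_l)\hat n_i\hat n_i^T .
\end{align}
Here $\vec\Pi=-i\nabla+e\vec A/\hbar$ includes the orbital effect of $\vec B_0$. The constants $K_l=24.0$ meV\,nm$^2$ and $K_t=467.5$ meV\,nm$^2$ are $\hbar^2/2m$ for the longitudinal and transverse masses. The potentials $V_i$ contain the gate field, strain and any smooth disorder.

We assume only two things about the donor potential $U$. First, outside a central cell of radius $r_0$ (a nanometer or two) around the donor position $\vec R$, it is valley diagonal and equals $-C/|\vec r-\vec R|$. We take the cladding to be dielectrically matched and allow $88\le C\le94$ meV\,nm, which covers dielectric constants from 15.36 to 16.2. Inside the cell, $U$ may be any spin-independent Hermitian $4\times4$ potential. Second, the orbital ground state of the same donor in the bulk is no deeper than $E_B=14.2$ meV:
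\begin{equation}
\sum_iP_iT_i+U\ge-E_B .
\label{eq:EB}
\end{equation}
This covers the group V donors, of which arsenic is the deepest at 14.17 meV \cite{pica}.

In gate setting $j$ ($j=1$ or 2), an electric field $\mathcal E$ pushes the electron toward facet $j$ with force $F=e\mathcal E$. Let $z$ be the distance from that facet. We fix a length $w$, require the donor to lie at a depth $d\ge w+r_0$ below each of the two facets, and write $\zeta=\min(z,w)$. The condition on the potentials is that, for some choice of the zero of energy,
\begin{equation}
V_i\ge F\zeta\ \ \text{for all }i,\qquad V_j\le Fz+W\ \ \text{for }z\le w .
\label{eq:gate}
\end{equation}
An ideal uniform field satisfies this with $W=0$, so $W$ is the allowance for imperfections. For example, a uniform strain with shear components of magnitude at most $s$ separates any two valleys by at most $\frac83\Xi_us$. It is therefore covered by
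\begin{equation}
W=\tfrac83\,\Xi_u s .
\label{eq:W}
\end{equation}
The strain, donor position and donor species may all differ from one bar to the next.

The kinetic coefficient normal to the facet, $K_i=\hat n_j\cdot\mathsf K_i\hat n_j$, equals $K_l$ for valley $j$. For the three oblique valleys it is $K_o=(K_l+8K_t)/9=418.2$ meV\,nm$^2$. The corresponding triangular-well energies are
\begin{equation}
E_l=2.338(K_lF^2)^{1/3},\quad E_o=2.338(K_oF^2)^{1/3}.
\end{equation}
For an oblique valley in the half-space $z>0$,
\begin{equation}
T_i+Fz\ge E_o .
\label{eq:airy}
\end{equation}
To see this, set $\vec v=\mathsf K_i\hat z/K_o$. The Cauchy--Schwarz inequality bounds the kinetic energy density below by $K_o|\vec v\cdot\vec\Pi\psi_i|^2$. On each line parallel to $\vec v$ the vector potential can be gauged away, and since $\vec v\cdot\hat z=1$, what remains is the Airy problem with coefficient $K_o$.

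Our other tool follows from the product rule. For a real function $\chi(z)$ and an envelope $\phi$,
\begin{equation}
\langle\chi\phi|T_i|\chi\phi\rangle=\mathrm{Re}\langle\chi^2\phi|T_i|\phi\rangle+K_i\!\int\!\chi'^2|\phi|^2 .
\label{eq:ims}
\end{equation}
This identity underlies the standard IMS localization formula \cite{cfks} and Agmon's method for exponential decay \cite{agmon}, both of which we use below.

\section{Results and Discussion}

We first find the largest possible range. For any direction of $\vec B_0$, no change of valley populations can shift Eq.~(\ref{eq:f}) by more than
\begin{equation}
\Delta f=G\,\frac{\mu_BB_0}{h},\qquad G=\frac{2\sqrt2}{3}(g_\perp-g_\parallel).
\label{eq:limit}
\end{equation}
Numerically, $G=1.037$ and $\Delta f=6.37$ GHz. The matrix $\hat n_i\hat n_i^T-\hat n_j\hat n_j^T$ acts only in the plane of the two axes. It is traceless and its square has trace $16/9$, so its eigenvalues in that plane are $\pm2\sqrt2/3$. Hence $|(\mathsf g_i-\mathsf g_j)\hat b|\le G$, with equality for every $\hat b$ in the plane. For two sets of populations $\alpha$ and $\alpha'$, the vectors in Eq.~(\ref{eq:f}) differ by $\sum_{ij}\alpha_i\alpha'_j(\mathsf g_i-\mathsf g_j)\hat b$. This has length at most $G$, and the triangle inequality gives the limit.

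The limit is attained by a complete transfer from valley 1 to valley 2 at one particular orientation. In the plane of $\hat n_1$ and $\hat n_2$, the matrix $\mathsf g_1^{-1}\mathsf g_2$ has determinant 1 and trace $2+G^2/g_\parallel g_\perp$. It therefore has an eigenvalue $\lambda>1$ with $(\lambda-1)^2/\lambda=G^2/g_\parallel g_\perp$. We orient $\hat b$ along the corresponding eigenvector, so that
\begin{equation}
\mathsf g_1\hat b=g_-\hat m,\qquad \mathsf g_2\hat b=g_+\hat m,\qquad g_+=\lambda g_- ,
\label{eq:parallel}
\end{equation}
for a common unit vector $\hat m$. Because these vectors are parallel, $g_+-g_-=|(\mathsf g_2-\mathsf g_1)\hat b|=G$. It follows that $g_+g_-=\lambda G^2/(\lambda-1)^2=g_\parallel g_\perp$, and so
\begin{equation}
g_\pm=\sqrt{g_\parallel g_\perp+G^2/4}\pm G/2 .
\end{equation}
This gives $g_-=0.849$ and $g_+=1.886$, with $\vec B_0$ tilted by $5.9^\circ$ from $[111]$ toward $[001]$. The single-valley frequencies are $f_1=5.22$ GHz and $f_2=11.59$ GHz. Directions that align two Zeeman vectors are known in double quantum dots as magic directions \cite{sen}. In germanium, such a direction also maximizes the tuning range.

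Our main result is that the two gate settings carry out this transfer almost perfectly. With $k=\pi/2w$, define
\begin{align}
\Lambda&=E_o-k^2\Big[K_o+\frac{4(E_o+E_B)^3}{27F^2}\Big]-0.73\,kC,\\
D&=E_B+\frac{(kC)^2}{4E_B}+K_lk^2,\\
E_*&=E_l+W+3\ \text{meV},\qquad z_0=(E_*+D)/F .
\end{align}
Table~\ref{table:designs} lists three designs, each with $\Lambda>E_*$ and $z_0<w$. For each of them, and for every donor and potential allowed by Sec.~II, the spin splitting $hf$ of the orbital ground state in setting $j$ obeys
\begin{equation}
|f-f_j|\le q\,\Delta f,\qquad q=\frac{E_*+D}{\Lambda-E_*}\,e^{-S},
\label{eq:main}
\end{equation}
where
\begin{equation}
S=\frac43\sqrt{\frac{F}{K_l}}\,(w-z_0)^{3/2}.
\end{equation}
Every donor in the ensemble is therefore tuned by at least $(1-2q)\Delta f$. The derivation has four steps.

\begin{table*}[t]
\centering
\begin{tabular}{cccc|cccccc|cc}
\hline\hline
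$\mathcal E$ (V/$\mu$m)&$w$ (nm)&$W$&shear $s$&$E_l$&$E_o$&$\Lambda$&$D$&$E_*$&$S$&$q$&$q\,\Delta f$\\
\hline
5 &20&6 &$1.4\times10^{-4}$&19.72&51.12&32.9&15.4&28.8&22.68&$1.6\times10^{-9}$&11 Hz\\
10&16&20&$4.6\times10^{-4}$&31.30&81.15&58.0&16.0&54.4&23.08&$1.9\times10^{-9}$&13 Hz\\
10&12&6 &$1.4\times10^{-4}$&31.30&81.15&42.9&17.3&40.4&13.38&$3.6\times10^{-5}$&230 kHz\\
\hline
\end{tabular}
\caption{\label{table:designs} Equation~(\ref{eq:main}) evaluated for a low field, a large strain and a shallow donor. Energies are in meV, and $s$ follows from Eq.~(\ref{eq:W}). We use the least favorable value $C=94$ meV\,nm, round $\Lambda$ down, and round $D$ and $E_*$ up, so the last two columns are upper bounds. They limit the deviation from the exact single-valley frequencies, whose absolute values are known only as well as $g_\parallel$ and $g_\perp$.}
\end{table*}

The first step is an upper bound on the ground state energy $E_1$ of $H_0$. Let $y$ run along the bar and let $x$ run across facet $j$ from the acute edge, so that the side walls are at $x-z/\sqrt8=0$ and $L$. In valley $j$, take the trial envelope
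\begin{equation}
\Phi=\frac2L\,a(z)\sin\frac{\pi(x-z/\sqrt8)}{L}\,\sin\frac{\pi y}{L},
\label{eq:trial}
\end{equation}
for $0\le y\le L$. Here $a(z)$ is the normalized Airy ground state, cut off linearly between $w-1$ nm and $w$. By Eq.~(\ref{eq:ims}), the cutoff costs $K_l/\text{nm}^2$ times the Airy weight in that interval, which is less than $10^{-6}$ meV in all three designs. The lateral confinement costs $(2K_t+K_l/8)\pi^2/L^2<2.58$ meV. Since $\Phi$ is real, the magnetic field adds at most $K_t(eB_0/2\hbar)^2\langle|\vec r-\langle\vec r\rangle|^2\rangle<0.015$ meV in the symmetric gauge. The donor contributes a negative energy because $\Phi$ vanishes in the central cell. With Eq.~(\ref{eq:gate}) we obtain
\begin{equation}
E_1\le E_l+W+2.6\ \text{meV}=E_*-0.4\ \text{meV}.
\label{eq:upper}
\end{equation}

The second step is the operator inequality
\begin{equation}
H_0\ge(F\zeta-D)\,P_j+\Lambda\,Q,\qquad Q=1-P_j .
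\label{eq:lower}
\end{equation}
Let $\theta=k\zeta$, and split any state into $\psi_c=\psi\cos\theta$ and $\psi_s=\psi\sin\theta$. Adding Eq.~(\ref{eq:ims}) for the two parts and using $|\theta'|\le k$ gives
\begin{align}
\langle\psi|H_0|\psi\rangle\ge{}&\langle\psi_c|H_0|\psi_c\rangle+\langle\psi_s|H_0|\psi_s\rangle\nonumber\\
&-k^2\sum_iK_i\|\psi_i\|^2 .
\end{align}
We extend $\psi_s$ by zero outside the bar. Equations~(\ref{eq:EB}) and (\ref{eq:gate}) then bound its energy below by $\int(F\zeta-E_B)|\psi_s|^2$. The part $\psi_c$ vanishes for $z\ge w$, so it never meets the central cell, and on its support $U\ge-C/(w-z)$. With $\varphi=k(w-z)$,
\begin{equation}
\frac{C\cos^2\theta}{w-z}=kC\,\frac{\sin^2\varphi}{\varphi}\le kC\min(0.73,\cos\theta).
\end{equation}
In valley $j$ we discard the kinetic energy of $\psi_c$. The coefficient of $|\psi_j|^2$ is then at least
\begin{equation}
F\zeta-E_B\sin^2\theta-kC\cos\theta-K_lk^2\ge F\zeta-D,
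\end{equation}
as follows by completing the square in $\cos\theta$. In an oblique valley we apply Eq.~(\ref{eq:airy}) to $\psi_c$. The coefficient of $|\psi_i|^2$ is at least
\begin{equation}
E_o-(E_o+E_B-F\zeta)\sin^2\theta-0.73\,kC-K_ok^2 .
\end{equation}
This is no less than $\Lambda$, because $\sin^2\theta\le k^2\zeta^2$ and the maximum of $(E_o+E_B-F\zeta)\zeta^2$ over $\zeta\ge0$ is $4(E_o+E_B)^3/27F^2$. This proves Eq.~(\ref{eq:lower}).

The third step bounds the population of the oblique valleys. The electron can change valley only at the donor, and in valley $j$ it must tunnel with the heavy mass to get there. To treat the spin exactly, we introduce
\begin{align}
H(t)&=H_0+\tfrac12\mu_B\,\vec\sigma\cdot\mathsf g_j\vec B_0+tX,\\
X&=\tfrac12\mu_B\sum_{i\ne j}P_i\,\vec\sigma\cdot(\mathsf g_i-\mathsf g_j)\vec B_0 ,
\end{align}
for $0\le t\le1$, so that $H(1)=H$. At $t=0$ spin and orbit separate, and the qubit levels are exactly $E_1\pm hf_j/2$. We follow these two levels by their positions in the ordered spectrum. The Zeeman part of $H(t)$ has norm at most $Z=g_\perp\mu_BB_0/2<0.025$ meV, and $\|X\|\le h\Delta f/2<Z$. Either level, $E(t)$, thus satisfies $E(t)+Z\le E_1+3Z<E_*$.

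Let $\psi$ be a normalized eigenstate with energy $E(t)$. We weight it with $M=u(z)P_j+Q$, where $u=1$ for $z\ge w$ and
\begin{equation}
u(z)=\exp\Big[-\int_z^w\sqrt{\frac{F\max(z'-z_0,0)}{K_l}}\,dz'\Big]
\end{equation}
for $z<w$. The weight $M$ is valley diagonal and equals the identity throughout the central cell. It therefore commutes with every term of $H(t)$ except $T_j$. Equation~(\ref{eq:ims}) and the eigenvalue equation give
\begin{equation}
\langle M\psi|H(t)-E(t)|M\psi\rangle=K_l\int u'^2|\psi_j|^2 .
\end{equation}
On the left we use $H(t)-E(t)\ge H_0-E_*$ and Eq.~(\ref{eq:lower}), which leads to
\begin{equation}
(\Lambda-E_*)\|Q\psi\|^2\le\int\big[K_lu'^2-F(\zeta-z_0)u^2\big]|\psi_j|^2 .
\end{equation}
The bracket is zero for $z_0<z<w$ and negative for $z>w$. For $z<z_0$ we have $u^2=e^{-S}$, and the bracket is at most $Fz_0e^{-S}$. Hence $\|Q\psi\|^2\le q$.

The last step converts this population into a frequency. The levels $E(t)$ are continuous and piecewise analytic, and $X$ acts only in the oblique valleys. By the Hellmann--Feynman theorem,
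\begin{equation}
|dE/dt|=|\langle\psi|X|\psi\rangle|\le\tfrac12\,q\,h\Delta f .
\end{equation}
Integrating from $t=0$ to 1 for both levels proves Eq.~(\ref{eq:main}).

The fields in Table~\ref{table:designs} are 100 to 200 times larger than that of Ref.~\cite{stark} and would ionize a bulk donor. In the bar, the facet stops the electron and the donor continues to hold it. This remains true if the bar is infinitely long. For $V_i=Fz$, motion along the bar has a continuum threshold of at least $E_l+K_t\pi^2/L^2=E_l+1.28$ meV. Consider a donor 22 nm from both facets at 5 V/$\mu$m, located at $y=L/2$. Its root-mean-square distance from the electron in Eq.~(\ref{eq:trial}) is below 25 nm. Jensen's inequality gives a Coulomb gain of at least $88/25=3.52$ meV, so the binding energy is at least $3.52+1.28-2.6=2.2$ meV. The voltage across the bar is 0.28--0.57 V, which is less than the 0.74 eV band gap.

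The common axis in Eq.~(\ref{eq:parallel}) also protects the spin between the two settings. Tension along the bar raises valleys 3 and 4 relative to valleys 1 and 2. This uses none of the allowance $W$, because Eq.~(\ref{eq:gate}) places no upper limit on the oblique valleys. In the limit where valleys 3 and 4 are empty, the Zeeman term becomes
\begin{equation}
\tfrac12\mu_BB_0\,(g_-P_1+g_+P_2)\,\vec\sigma\cdot\hat m .
\end{equation}
Then $\vec\sigma\cdot\hat m$ commutes with $H$ for arbitrary time-dependent $V_i$. Within the model, no gate pulse can flip the spin, however fast it is. The same holds for the deformation potential of a phonon. The valley-repopulation channel of spin-lattice relaxation \cite{roth,hasegawa}, which limits donor lifetimes in bulk germanium \cite{coherence}, is therefore closed over the whole tuning range in this limit.

Preserving the phase of the qubit further requires the orbital state to follow the gates adiabatically, from one facet to the donor and on to the other facet. We have not bounded the orbital gap along this path, and we claim no switching time. A rough estimate is encouraging. Equating the phosphorus level $Fd-12.9$ meV with the interface level $E_l-C/d$ places the transfer at 0.6--0.9 V/$\mu$m for depths of 14--22 nm. This is above the field, about 0.46 V/$\mu$m, at which the top of the Coulomb barrier falls below the donor level.

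To compare with earlier work, the range of 6.37 GHz is 1500 times the 4.2 MHz of Ref.~\cite{stark} at the same $B_0$. It is 87 times the value obtained by extrapolating that shift to 0.2 V/$\mu$m. No better choice of donor, strain or gate geometry can increase it through valley repopulation, by Eq.~(\ref{eq:limit}). The gain in strain tolerance is larger still. In the bulk, a shear of $1.2\times10^{-7}$ matches the 4.2 MHz shift [Eq.~(\ref{eq:bulk})]. In the second design of Table~\ref{table:designs}, a shear 3800 times greater moves either line by less than 13 Hz through the same mechanism.

Our range is also 5800 times the 1.1 MHz linewidth used as a benchmark in Ref.~\cite{stark}, but a real device need not keep that linewidth. Equation~(\ref{eq:H}) omits hyperfine fields, interface spin-orbit coupling and intervalley scattering from atomic-scale roughness. It also omits the dependence of each $\mathsf g_i$ on strain and confinement \cite{baron}. These effects will set the actual linewidth, and there is a wide margin for them. Suppose that together they change each $g$-factor by at most $\delta$. Each line then has full width at most $2\delta$, the lines are at least $G-2\delta$ apart, and, neglecting $q$,
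\begin{equation}
\frac{\text{tuning range}}{\text{full linewidth}}\ge\frac{G}{2\delta}-1 .
\end{equation}
This exceeds the bulk figure of four even for $\delta=0.1$, and it exceeds 50 for $\delta=0.01$. For reference, resolved single-valley resonances with nearly bulk $g$-tensors have been observed in (001) quantum wells of natural germanium \cite{giorgioni}. Their widths were 0.3--0.6 mT (8--16 MHz) at $g_\perp$ and increased toward $g_\parallel$.

\section{Conclusion}

We have shown that valley repopulation can tune an electron spin in germanium by at most $\Delta g=(2\sqrt2/3)(g_\perp-g_\parallel)$, and that a donor between two $\{111\}$ facets reaches this limit up to an exponentially small error. At 0.44 T this raises the predicted tuning range from megahertz to 6.37 GHz. Within multivalley effective mass theory, the bound holds for any central-cell potential consistent with the measured binding energies, for any sufficiently deep donor, and for shear strains above $10^{-4}$. The switching time and the broadening at a real facet remain to be determined. A direct test would be to hold $\vec B_0$ fixed and observe the resonance of one donor move from 5.2 to 11.6 GHz as the gate field is redirected.

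\end{document}
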